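\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,hmargin=2.4cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bD}{\mathbb D}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title[The JLM law for the hierarchical Coulomb gas]{A short proof of the JLM law\\ for the hierarchical Coulomb gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
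Nishry and Yakir proved that large charge fluctuations in Chatterjee's two-dimensional hierarchical Coulomb gas obey the law of Jancovici, Lebowitz and Manificat. We give a short, self-contained proof of their theorem. It rests on a log-concavity property of the partition function and on a random rounding of the disk to a union of dyadic squares. The argument also determines the logarithm of the probability up to a constant factor, in all three regimes of the law.
\end{abstract}
\maketitle

\section{Introduction}
In the two-dimensional one-component plasma, identical point charges repel each other logarithmically and are held together by a neutralizing background. At inverse temperature $\beta=2$ this is the Ginibre ensemble, for which exact formulas are available. At other temperatures even the number of particles in a large disk is hard to analyze. This paper concerns that number in a hierarchical version of the plasma.

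\subsection{Charge fluctuations and the JLM law}
Take the plasma at unit density, and let $\nu(R)$ be the number of particles in a disk of radius $R$, minus $\pi R^2$. According to Martin and Yalcin~\cite{MY}, the variance of $\nu(R)$ should grow like the perimeter of the disk. For larger fluctuations, Jancovici, Lebowitz and Manificat~\cite{JLM} predicted that
\[
\bP\big[|\nu(R)|\ge R^\alpha\big]=\exp\big(-R^{\varphi(\alpha)+o(1)}\big),
\qquad
\varphi(\alpha)=\begin{cases}2\alpha-1,&\frac12<\alpha\le1,\\ 3\alpha-2,&1\le\alpha\le2,\\ 2\alpha,&\alpha\ge2.\end{cases}
\]
This prediction is known as the \emph{JLM law}.

\subsection{The hierarchical Coulomb gas}
For $x,y\in[0,1]^2$, let $w(x,y)$ be the number of dyadic sub-squares of $[0,1]^2$, the unit square included, that contain both points. Equivalently, $w(x,y)$ is the first generation of dyadic squares that separates them. Dyadic squares are half-open, and sets of zero area are ignored. Fix $\beta>0$. The \emph{hierarchical Coulomb gas} of Chatterjee~\cite{Cha} consists of $n$ points of the unit square with joint density
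\[
\frac{1}{Z(n)}\,e^{-\beta H},\qquad H=\sum_{1\le i<j\le n}w(x_i,x_j).
\]
Write $\mu_n$ for their counting measure, and $\bD_n(z,R)$ for the disk with center $z$ and radius $R/\sqrt n$. Our aim is a simple proof of the following result.

\begin{theorem}[Nishry--Yakir~\cite{NY}]\label{thm:JLM}
Let $z\in(0,1)^2$, $\alpha>\frac12$ and $\eps>0$. For every $R>R_0(\alpha,\beta,\eps)$,
\[
\exp\big(-R^{\varphi(\alpha)+\eps}\big)\le
\bP\Big[\big|\mu_n(\bD_n(z,R))-\pi R^2\big|\ge R^\alpha\Big]
\le\exp\big(-R^{\varphi(\alpha)-\eps}\big),
\]
uniformly as $n\to\infty$. More precisely, the bounds hold for all $n$ such that $\bD_n(z,R)\subset[0,1]^2$ and $n\ge\pi R^2+R^\alpha$.
\end{theorem}

The proof gives a sharper statement. Put
\[
\Phi(t)=\Phi_R(t)=\begin{cases}t^2/R,&0<t\le R,\\ t^3/R^2,&R\le t\le R^2,\\ t^2\log(et/R^2),&t\ge R^2.\end{cases}
\]

\begin{theorem}\label{thm:sharp}
There are $c,C,R_1>0$, depending only on $\beta$, with the following property. If $R\ge R_1$, $\bD_n(z,R)\subset[0,1]^2$ and $t\ge\sqrt R$, then
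\begin{equation}\label{eq:upper}
\bP\Big[\big|\mu_n(\bD_n(z,R))-\pi R^2\big|\ge t\Big]\le 9e^{-c\Phi(t)}.
\end{equation}
If moreover $n\ge\pi R^2+t$, then
\begin{equation}\label{eq:lower}
\bP\Big[\mu_n(\bD_n(z,R))-\pi R^2\ge t\Big]\ge e^{-C\Phi(t)}.
\end{equation}
\end{theorem}

Theorem~\ref{thm:JLM} follows by taking $t=R^\alpha$. Indeed, $\Phi(R^\alpha)=R^{\varphi(\alpha)}$ for $\alpha\le2$, and $\Phi(R^\alpha)=R^{\varphi(\alpha)}(1+(\alpha-2)\log R)$ for $\alpha\ge2$.

\begin{remark*}
Since $\Phi(t)\ge t^2/R$ and $\Phi(\sqrt R)=1$, Theorem~\ref{thm:sharp} shows that the variance of $\mu_n(\bD_n(z,R))$ lies between $cR$ and $CR$. This removes the factor $(\log R)^2$ from the upper bound in~\cite{Cha}.
\end{remark*}

\subsection{Related works}
For the Euclidean plasma with $\beta=2$, the JLM law is established in~\cite{JLM,Shi,FL}. For general $\beta$, Lebl\'e~\cite{Leb} proved hyperuniformity and Thoma~\cite{Tho} proved overcrowding estimates. Nazarov, Sodin and Volberg~\cite{NSV} obtained the JLM law for the zeros of the Gaussian entire function.

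Hierarchical interactions go back to Dyson~\cite{Dys}. Chatterjee~\cite{Cha} found the order of the variance for the hierarchical gas in dimensions two and three, up to logarithms, and Ganguly and Sarkar~\cite{GS} treated higher dimensions. The closest work to ours is~\cite{NY}, which contains the only earlier proof of Theorem~\ref{thm:JLM} known to us.

Several of our ingredients come from these papers. From~\cite{Cha} we take the self-similarity of the gas, the comparison with a balanced split among the four quarters, the decomposition into maximal and boundary squares, and the use of squares that the boundary cuts into two substantial parts. From~\cite{NY} we take the estimation of exponential moments one generation at a time, and the device of pushing all the points of a square into a sub-square. The overcrowding lower bound in Section~\ref{sec:overlower} is their argument. We also use three classical tools: the preservation of log-concavity under convolution (see~\cite{Hog}), Hoeffding's convexity bound~\cite{Hoe}, and the reversal of Chernoff's bound by the Paley--Zygmund inequality (see~\cite{ZZ}). Every fact about the gas that we need is proved below.

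\subsection{Structure of the proof}
The proof in~\cite{NY} starts from estimates on ratios of partition functions that carry logarithmic errors. It then proves six bounds separately, an upper and a lower one in each regime. We replace the ratio estimates by the observation that the sequence $e^{\beta m^2/2}Z(m)/m!$ is log-concave. It follows that the discrepancies of all dyadic squares are jointly sub-Gaussian, with a constant depending only on $\beta$ (Proposition~\ref{prop:subg}). Thus there are no exceptional events to remove.

The range $\frac12<\alpha<2$ then reduces to a single estimate, in which $\asymp$ means equality up to constant factors:
\begin{equation}\label{eq:twosided}
\log\bE\exp\Big(\la\big(\mu_n(\bD_n(z,R))-\pi R^2\big)\Big)\asymp R\min\big(\la^2,\la^{3/2}\big),\qquad 0<\la\le R^2.
\end{equation}
To see where it comes from, measure lengths in units of $n^{-1/2}$ and cover the circle by about $R/s$ squares of side $s\asymp\max(1,\sqrt\la)$. This $s$ plays the role of the width of the double layer in~\cite{JLM}. Each of the squares contributes about $\la^2$ to~\eqref{eq:twosided}. The paper is arranged as follows.
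\begin{itemize}
\item Section~\ref{sec:prelim} proves the sub-Gaussian estimate and a geometric claim.
\item Section~\ref{sec:upper} proves the upper bound in~\eqref{eq:twosided}, by keeping or discarding each boundary square at random. This gives~\eqref{eq:upper} for $t\le R^2$.
\item Section~\ref{sec:lower} proves the lower bound in~\eqref{eq:twosided}, by using Jensen's inequality to treat one square at a time. This gives~\eqref{eq:lower} for $t\le c_0R^2$, with a small constant $c_0$.
\item Section~\ref{sec:over} treats the remaining values of $t$.
\end{itemize}

\subsubsection*{Policy on constants}
All constants are positive and depend on $\beta$ alone. The letters $c$ and $C$ may take a new value at each appearance, while other constants are fixed once chosen. We always assume that $R\ge R_1$, where $R_1$ is a large constant.

\section{Preliminaries}\label{sec:prelim}
Dilate the picture by $\sqrt n$. The gas then has unit density in the square $\Lambda=[0,\sqrt n]^2$, and $\bD_n(z,R)$ becomes a disk $D\subset\Lambda$ of radius $R$. In particular $\sqrt n\ge2R$. Dyadic squares are now those of $\Lambda$, and a \emph{scale} is the side length $s=2^{-k}\sqrt n$, $k\ge0$, of such a square. We use the following notation.
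\begin{itemize}
\item $|A|$ is the area of a set $A$, $\mu(A)$ is its number of points, and $\Delta(A)=\mu(A)-|A|$.
\item $\cD_s$ is the set of dyadic squares of side $s$, and $\cF_s=\sigma\big(\mu(Q):Q\in\cD_s\big)$.
\item $p(Q)=|Q\cap D|/|Q|$.
\item $\cV_s$ is the set of \emph{boundary squares}: those $Q\in\cD_s$ that meet both $D$ and its complement.
\item $\cU_s$ is the set of \emph{maximal} dyadic squares contained in $D$ whose side is at least $s$.
\end{itemize}
The squares of $\cU_s\cup\cV_s$ are disjoint and cover $D$.

\subsection{Basic facts}
The gas is defined in any square by rescaling. Parts (a) and (b) of the next lemma are from~\cite{Cha}, and the computation in part (c) is from~\cite{NY}.

\begin{lemma}\label{lem:basic}
Let $s$ be a scale.
\begin{enumerate}
\item[(a)] Given $\cF_s$, the configurations in the squares $Q\in\cD_s$ are independent, and the one in $Q$ is a hierarchical gas of $\mu(Q)$ points.
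\item[(b)] $\bE\mu(A)=|A|$ for every Borel set $A\subset\Lambda$, and $\bE[\mu(Q\cap D)\mid\cF_s]=p(Q)\mu(Q)$ for $Q\in\cD_s$.
\item[(c)] If $P$ is a dyadic sub-square of $Q\in\cD_s$ with $|P|=4^{-d}|Q|$, then
\[
\bP\big[\mu(P)=\mu(Q)\mid\cF_s\big]\ge\exp\big(-(\beta+2)\,d\,\mu(Q)^2\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $H=\sum_Q\binom{\mu(Q)}2$, summed over all dyadic squares. Specify the square of $\cD_s$ in which each point lies. The terms with side larger than $s$ are then constant, and the others add up to the energies of the configurations within the squares of $\cD_s$. So the density factorizes as claimed.

(b) Permuting the four children of a dyadic square by translations preserves $H$. Hence $\bE\mu(Q)=|Q|$ for all dyadic $Q$, which determines the measure $\bE\mu$. The second assertion follows from this and (a).

(c) Let $m=\mu(Q)$. Shrinking a configuration of $m$ points from $Q$ into $P$ has Jacobian $4^{-dm}$ and adds $d$ to the interaction of every pair. By (a), the probability is exactly $4^{-dm}e^{-\beta d\binom m2}$.
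\end{proof}

\subsection{Log-concavity and the top level of the tree}
A positive sequence $(a(m))_{m\ge0}$ is \emph{log-concave} if $a(m)^2\ge a(m-1)a(m+1)$ for all $m\ge1$. Pointwise products and positive pointwise limits preserve this property, and so do convolutions. To see the last fact, extend $a$ by zero to the negative integers. Log-concavity then says that all $2\times2$ minors of the triangular matrix $(a(i-j))_{i,j\ge0}$ are non-negative. Convolution multiplies these matrices, so the Cauchy--Binet formula applies.

\begin{lemma}\label{lem:lc}
The sequence $b(m)=e^{\beta m^2/2}Z(m)/m!$, where $Z(0)=Z(1)=1$, is log-concave.
\end{lemma}

\begin{proof}
Let $Z_k(m)$ be the partition function in the unit square with $w$ replaced by $\min(w,k)$, and put $a_k(m)=Z_k(m)/m!$. The sequence $a_0(m)=1/m!$ is log-concave. Distributing the points among the four quarters gives
\begin{equation}\label{eq:rec}
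a_{k+1}(m)=4^{-m}e^{-\beta m(m-1)/2}\sum_{m_1+\dots+m_4=m}\ \prod_{i=1}^4a_k(m_i).
\end{equation}
So if $a_k$ is log-concave, then so is $e^{\beta m^2/2}a_{k+1}(m)$, and hence so is $a_{k+1}$. Finally, $Z_k(m)\to Z(m)>0$ as $k\to\infty$, by dominated convergence.
\end{proof}

\begin{lemma}\label{lem:top}
For a gas of $m\ge0$ points, let $N_1,\dots,N_4$ be the numbers of points in the four quarters, and let $X=(N_i-m/4)_{i=1}^4$. There is a constant $K$, independent of $m$, such that
\[
\bE e^{\langle h,X\rangle}\le e^{K\|h\|^2}\qquad\text{for all }h\in\bR^4.
\]
\end{lemma}

\begin{proof}
Let $m_1+\dots+m_4=m$ and $x=(m_i-m/4)_{i=1}^4$. As in~\eqref{eq:rec}, $\bP[X=x]$ is proportional to $\prod_iZ(m_i)/m_i!$. Since $\sum_i m_i^2=\|x\|^2+m^2/4$, it is also proportional to
\[
e^{-\beta\|x\|^2/2}\prod_{i=1}^4b(m_i).
\]
If $m_i\ge m_j+2$, then by Lemma~\ref{lem:lc} moving one unit from $m_i$ to $m_j$ does not decrease the product. The product is therefore largest at a split whose entries differ by at most one. The corresponding vector $x^*$ has $\|x^*\|\le1$, so
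\[
\bP[X=x]\le\frac{\bP[X=x]}{\bP[X=x^*]}\le e^{\beta/2}e^{-\beta\|x\|^2/2}.
\]
As $X\in\frac14\bZ^4$, we get $\bE\big[\|X\|^2e^{\beta\|X\|^2/4}\big]\le C$. Also $\bE X=0$. The inequalities $e^u\le1+u+u^2e^{|u|}$ and $|\langle h,X\rangle|\le\|h\|^2/\beta+\beta\|X\|^2/4$ now give
\[
\bE e^{\langle h,X\rangle}\le1+C\|h\|^2e^{\|h\|^2/\beta}\le e^{(C+1/\beta)\|h\|^2}.\qedhere
\]
\end{proof}

\subsection{Sub-Gaussian tails in dyadic squares}
Lemma~\ref{lem:top} extends to the whole tree.

\begin{proposition}\label{prop:subg}
For any real numbers $\la_Q$, indexed by the dyadic squares and all but finitely many zero,
\[
\bE\exp\Big(\sum_Q\la_Q\Delta(Q)\Big)\le\exp\Big(4K\sum_Q\la_Q^2\Big).
\]
\end{proposition}

\begin{proof}
Working from small squares to large ones, define a finitely supported family $(h_Q)$ by
\[
h_Q=\la_Q+\frac14\sum_{P\text{ child of }Q}h_P.
\]
Since $(\frac14\sum_Ph_P)^2\le\frac14\sum_Ph_P^2$, the $\ell^2$ norms satisfy $\|h\|\le\|\la\|+\frac12\|h\|$. Thus $\|h\|\le2\|\la\|$. For $Q\ne\Lambda$ with parent $Q'$, put
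\[
X_Q=\Delta(Q)-\tfrac14\Delta(Q')=\mu(Q)-\tfrac14\mu(Q').
\]
As $\Delta(\Lambda)=0$, the definition of $h$ gives $\sum_Q\la_Q\Delta(Q)=\sum_{Q\neq\Lambda}h_QX_Q$. By Lemmas~\ref{lem:basic}(a) and~\ref{lem:top}, for every scale $s<\sqrt n$,
\[
\bE\Big[\exp\Big(\sum_{Q\in\cD_s}h_QX_Q\Big)\Bigm|\cF_{2s}\Big]\le\exp\Big(K\sum_{Q\in\cD_s}h_Q^2\Big).
\]
Applying this at each scale in turn, smallest first, we bound the expectation by $e^{K\|h\|^2}$.
\end{proof}

By Chernoff's bound, for distinct dyadic squares $Q_1,\dots,Q_J$, for $u>0$ and for either sign,
\begin{equation}\label{eq:tail}
\bP\Big[\pm\sum_{j=1}^J\Delta(Q_j)\ge u\Big]\le\exp\Big(-\frac{u^2}{16KJ}\Big).
\end{equation}
In particular, there is a constant $L_0\ge1$ such that every dyadic square with $|Q|\ge L_0$ satisfies
\begin{equation}\label{eq:typical}
\bP\big[\tfrac12|Q|\le\mu(Q)\le2|Q|\big]\ge\tfrac12.
\end{equation}

\subsection{A geometric claim}
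Call $Q\in\cV_s$ \emph{good} if $p(Q)\le\frac{63}{64}$ and $Q\cap D$ contains a dyadic square of side $s/8$.

\begin{claim}\label{claim:geo}
If $s\le R$ is a scale, then $\cU_s\cup\cV_s$ has at most $CR/s$ elements. If $s\le R/6$, then at least $R/(12s)$ squares of $\cV_s$ are good.
\end{claim}

\begin{proof}
For a scale $r\le4R$, the squares of $\cV_r$ lie within distance $\sqrt2\,r$ of $\partial D$. Comparing areas gives $\#\cV_r\le CR/r$. Every square of $\cU_s$ is a child of a square in some $\cV_r$ with $2s\le r\le4R$. Summing over $r$ proves the first assertion.

For the second, put the origin at the center of $D$ and consider the arc
\[
y=\sqrt{R^2-x^2},\qquad R/4\le x\le3R/5.
\]
Its slope lies in $[-\frac34,-\frac14]$. It crosses the vertical midlines of at least $\lfloor R/(3s)\rfloor$ consecutive columns of $\cD_s$. From these we form $\lfloor R/(6s)\rfloor\ge R/(12s)$ disjoint pairs of adjacent columns.

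In each pair, the heights of the two crossing points differ by an amount in $[s/4,3s/4]$. So one of the two points, say $\zeta$, is at distance at least $s/8$ from every horizontal grid line, and hence from all four sides of the square $Q\in\cD_s$ containing it. Since $s\le R/6$, this square lies in the first quadrant. Comparing coordinates with those of $\zeta$, we see that its lower left sub-square of side $s/8$ lies inside $D$ and its upper right one lies outside $D$. Thus $Q$ is good.
\end{proof}

\section{Upper bound for \texorpdfstring{$\frac12<\alpha\le2$}{1/2 < alpha <= 2}}\label{sec:upper}
In this section and the next we compare the two functions
\[
\psi(\la)=\log\bE e^{\la\Delta(D)}\qquad\text{and}\qquad\Psi(\la)=R\min\big(\la^2,|\la|^{3/2}\big).
\]

\subsection{Rounding the disk at random}
\begin{lemma}\label{lem:mgfupper}
If $|\la|\le R^2$, then $\psi(\la)\le C\Psi(\la)$.
\end{lemma}

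\begin{proof}
Put $\rho=\max(1,\sqrt{|\la|})\le R$, and let $s$ be the scale in $(\rho/2,\rho]$. Take independent Bernoulli variables $\xi_Q$, $Q\in\cV_s$, with means $p(Q)$, independent of the gas. Let $U$ be the union of the squares of $\cU_s$ and of those $Q\in\cV_s$ with $\xi_Q=1$.

Given $\cF_s$, the variables $\mu(Q\cap D)$, $Q\in\cV_s$, are independent. Each lies in $[0,\mu(Q)]$ and has mean $p(Q)\mu(Q)$. By convexity of the exponential,
\[
\bE\big[e^{\la\mu(Q\cap D)}\mid\cF_s\big]\le1-p(Q)+p(Q)e^{\la\mu(Q)}=\bE\big[e^{\la\xi_Q\mu(Q)}\mid\cF_s\big].
\]
The counts in the squares of $\cU_s$ are $\cF_s$-measurable. Multiplying over $Q\in\cV_s$ therefore gives $\bE e^{\la\mu(D)}\le\bE e^{\la\mu(U)}$, that is,
\[
\bE e^{\la\Delta(D)}\le\bE\big[e^{\la\Delta(U)}e^{\la(|U|-|D|)}\big].
\]
Given $\xi$, the set $U$ is a disjoint union of at most $CR/s$ dyadic squares, by Claim~\ref{claim:geo}. Proposition~\ref{prop:subg} yields
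\[
\bE e^{\la\Delta(D)}\le e^{C\la^2R/s}\,\bE e^{\la(|U|-|D|)}
=e^{C\la^2R/s}\prod_{Q\in\cV_s}\bE e^{\la s^2(\xi_Q-p(Q))}.
\]
Each variable $\xi_Q-p(Q)$ is centered and lies in $[-1,1]$. So each factor in the product is at most
\[
\cosh(\la s^2)\le\exp\big(\min(\la^2s^4,|\la|s^2)\big)\le e^{\la^2},
\]
where the last step holds because $s\le1$ or $s^2\le|\la|$. Hence $\psi(\la)\le C\la^2R/\rho=C\Psi(\la)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}: the upper bound for \texorpdfstring{$t\le R^2$}{t at most R squared}}
Define
\begin{equation}\label{eq:lat}
\la_t=\max\big(t/R,\,t^2/R^2\big)\le R^2,\qquad\text{so that}\qquad t\la_t=\Psi(\la_t)=\Phi(t).
\end{equation}
For $0<\delta\le1$ we have $\Psi(\pm\delta\la_t)\le\delta^{3/2}\Phi(t)$. Markov's inequality and Lemma~\ref{lem:mgfupper} with $\la=\pm\delta\la_t$ give
\[
\bP\big[|\Delta(D)|\ge t\big]\le2\exp\big(-(\delta-C\delta^{3/2})\Phi(t)\big).
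\]
Taking $\delta$ to be a small constant proves~\eqref{eq:upper}.\qed

\section{Lower bound for \texorpdfstring{$\frac12<\alpha<2$}{1/2 < alpha < 2}}\label{sec:lower}

\subsection{One boundary square at a time}
\begin{lemma}\label{lem:mgflower}
If $0<\la\le R^2$, then $\psi(\la)\ge c\Psi(\la)$.
\end{lemma}

\begin{proof}
Let $s\le R/6$ be a scale with $s^2\ge L_0$. For $Q\in\cV_s$ put $B_Q=\mu(Q\cap D)-p(Q)\mu(Q)$. Given $\cF_s$, these variables are independent and centered, and
\[
\Delta(D)=\bE[\Delta(D)\mid\cF_s]+\sum_{Q\in\cV_s}B_Q.
\]
The first term on the right has mean zero. With $g(u)=e^u-1-u\ge0$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\psi(\la)\ge\bE\log\bE\big[e^{\la\Delta(D)}\mid\cF_s\big]
=\sum_{Q\in\cV_s}\bE\log\Big(1+\bE\big[g(\la B_Q)\mid\cF_s\big]\Big).
\end{equation}
Every term in the sum is non-negative, so we may keep only the good squares.

Let $Q$ be good. By~\eqref{eq:typical}, we have $s^2/2\le\mu(Q)\le2s^2$ with probability at least $\frac12$. On that event, Lemma~\ref{lem:basic}(c) with $d=3$ shows that all the points of $Q$ lie in $D$ with conditional probability at least $e^{-\kappa s^4}$, where $\kappa=12(\beta+2)$. When they do, $B_Q=(1-p(Q))\mu(Q)\ge s^2/128$. Since $g$ increases on $[0,\infty)$, Claim~\ref{claim:geo} and~\eqref{eq:jensen} give
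\begin{equation}\label{eq:anyscale}
\psi(\la)\ge\frac{R}{24s}\log\big(1+e^{-\kappa s^4}g(u)\big),\qquad\text{where }u=\frac{\la s^2}{128}.
\end{equation}

It remains to choose $s$. Put $\theta=1/(512\kappa)$ and $\la_*=4L_0/\theta$.

If $\la\le\la_*$, take the scale with $L_0\le s^2<4L_0$. It satisfies $s\le R/6$ because $R\ge R_1$. As $g(u)\ge u^2/2$, we get $\psi(\la)\ge cR\log(1+c\la^2)\ge cR\la^2$.

If $\la>\la_*$, take the scale with $\theta\la/4<s^2\le\theta\la$. Then $s^2\ge L_0$ and $s\le\sqrt\theta\,R\le R/6$. Moreover $\kappa s^4\le u/4$, and $u\ge2$, so that $g(u)\ge e^{u/2}$. The logarithm in~\eqref{eq:anyscale} is thus at least $u/4$, and $\psi(\la)\ge cR\la s\ge cR\la^{3/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}: the lower bound for \texorpdfstring{$t\le c_0R^2$}{t at most c0 R squared}}
Let $A\ge1$ be a large constant and put $c_0=(2A)^{-1/2}$. For $\sqrt R\le t\le c_0R^2$, take $\la=A\la_t$, with $\la_t$ as in~\eqref{eq:lat}. Then $2\la\le R^2$, provided that $R_1^2\ge2A$, and $\la t=A\Phi(t)\ge1$. If $A$ is large enough, Lemma~\ref{lem:mgflower} gives
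\[
\psi(\la)\ge cA^{3/2}\Phi(t)\ge2\la t\ge\la t+\log2.
\]
Thus $Y=e^{\la\Delta(D)}$ satisfies $\frac12\bE Y\ge e^{\la t}\ge1$. By the Paley--Zygmund inequality and Lemma~\ref{lem:mgfupper},
\[
\bP[\Delta(D)\ge t]\ge\bP\big[Y\ge\tfrac12\bE Y\big]\ge\frac{(\bE Y)^2}{4\,\bE[Y^2]}\ge\tfrac14e^{-\psi(2\la)}\ge\tfrac14e^{-CA^2\Phi(t)}.
\]
Since $\Phi(t)\ge1$, this proves~\eqref{eq:lower}.\qed

\section{Overcrowding probabilities}\label{sec:over}

\subsection{Proof of Theorem~\ref{thm:sharp}: the upper bound for \texorpdfstring{$t\ge R^2$}{t at least R squared}}
For $t\le100R^2$ the bound follows from the case $t=R^2$, because $\Phi(t)\le C\Phi(R^2)$. For $t>n$ the event is empty. So let $100R^2<t\le n$. As $\Delta(D)\ge-\pi R^2$, the event $|\Delta(D)|\ge t$ forces $\mu(D)\ge t$. Cover $D$ by at most nine dyadic squares with side in $[R,2R)$. One of them must then contain at least $t/9$ points.

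Fix a square $Q_1$ of the cover, and let $Q_1\subset Q_2\subset\dots\subset Q_J$ be all the dyadic squares that contain it and have area at most $t/18$. Since $|Q_1|<4R^2<t/18<n$, we have $J\ge1$ and $4^{J+1}R^2>t/18$. Hence $J\ge c\log(et/R^2)$. If $\mu(Q_1)\ge t/9$, then $\Delta(Q_j)\ge t/18$ for every $j$. By~\eqref{eq:tail},
\[
\bP\big[\mu(Q_1)\ge t/9\big]\le\bP\Big[\sum_{j=1}^J\Delta(Q_j)\ge\frac{Jt}{18}\Big]\le e^{-cJt^2}\le e^{-c\Phi(t)}.
\]
A union bound over the cover gives~\eqref{eq:upper}.\qed

\subsection{Proof of Theorem~\ref{thm:sharp}: the lower bound for \texorpdfstring{$t\ge c_0R^2$}{t at least c0 R squared}}\label{sec:overlower}
Put $T=t+\pi R^2$, so that $T\le n$ and $T\le Ct$. Let $P$ be the dyadic square with side in $(R/4,R/2]$ that contains the center of $D$. Then $P\subset D$. Let $Q$ be the smallest ancestor of $P$ with $|Q|\ge\min(2T,n)$. We have $|Q|<8T$, so $|P|=4^{-d}|Q|$ with $4^d\le128\,T/R^2$.

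With probability at least $\frac12$ we have $T\le\mu(Q)\le16T$. Indeed, if $|Q|\ge2T$ this follows from~\eqref{eq:typical}. Otherwise $Q=\Lambda$, and $\mu(Q)=n\in[T,2T)$. If in addition all the points of $Q$ lie in $P$, then $\Delta(D)\ge t$. By Lemma~\ref{lem:basic}(c),
\[
\bP[\Delta(D)\ge t]\ge\tfrac12\exp\big(-CT^2\log(128\,T/R^2)\big)\ge e^{-C\Phi(t)}.
\]
In the range $c_0R^2\le t\le R^2$, the last step holds because both exponents are of order $R^4$. This proves~\eqref{eq:lower}, and completes the proof of Theorems~\ref{thm:sharp} and~\ref{thm:JLM}.\qed

\begin{thebibliography}{NSV08}

\bibitem[Cha19]{Cha} S.~Chatterjee, Rigidity of the three-dimensional hierarchical Coulomb gas. \emph{Probab. Theory Related Fields} 175 (2019), 1123--1176.

\bibitem[Dys69]{Dys} F.~J.~Dyson, Existence of a phase-transition in a one-dimensional Ising ferromagnet. \emph{Comm. Math. Phys.} 12 (1969), 91--107.

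\bibitem[FL22]{FL} M.~Fenzl and G.~Lambert, Precise deviations for disk counting statistics of invariant determinantal processes. \emph{Int. Math. Res. Not.} (2022).

\bibitem[GS20]{GS} S.~Ganguly and S.~Sarkar, Ground states and hyperuniformity of the hierarchical Coulomb gas in all dimensions. \emph{Probab. Theory Related Fields} 177 (2020), 621--675.

\bibitem[Hoe63]{Hoe} W.~Hoeffding, Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem[Hog74]{Hog} S.~G.~Hoggar, Chromatic polynomials and logarithmic concavity. \emph{J. Combin. Theory Ser. B} 16 (1974), 248--254.

\bibitem[JLM93]{JLM} B.~Jancovici, J.~L.~Lebowitz and G.~Manificat, Large charge fluctuations in classical Coulomb systems. \emph{J. Stat. Phys.} 72 (1993), 773--787.

\bibitem[Leb21]{Leb} T.~Lebl\'e, The two-dimensional one-component plasma is hyperuniform. arXiv:2104.05109.

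\bibitem[MY80]{MY} Ph.~A.~Martin and T.~Yalcin, The charge fluctuations in classical Coulomb systems. \emph{J. Stat. Phys.} 22 (1980), 435--463.

\bibitem[NSV08]{NSV} F.~Nazarov, M.~Sodin and A.~Volberg, The Jancovici--Lebowitz--Manificat law for large fluctuations of random complex zeroes. \emph{Comm. Math. Phys.} 284 (2008), 833--865.

\bibitem[NY25]{NY} A.~Nishry and O.~Yakir, Large charge fluctuations in the hierarchical Coulomb gas. \emph{Probab. Math. Phys.} 6 (2025), 1245--1290. Our comparisons refer to the preprint version, arXiv:2403.03603.

\bibitem[Shi06]{Shi} T.~Shirai, Large deviations for the fermion point process associated with the exponential kernel. \emph{J. Stat. Phys.} 123 (2006), 615--629.

\bibitem[Tho24]{Tho} E.~Thoma, Overcrowding and separation estimates for the Coulomb gas. \emph{Comm. Pure Appl. Math.} 77 (2024).

\bibitem[ZZ18]{ZZ} A.~R.~Zhang and Y.~Zhou, On the non-asymptotic and sharp lower tail bounds of random variables. arXiv:1810.09006.

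\end{thebibliography}
\end{document}
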